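\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\Ball}{\operatorname{Ball}}

\title{A Limit Law for the Non-Backtracking Spectrum\\ of Percolated Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether the local limit of a family of sparse graphs determines the eigenvalue distribution of the non-backtracking matrix. We show that for deterministic graphs it does not, even when all degrees are at least three. Our main theorem is that it does after any amount of bond percolation, on every family of bounded-degree graphs in which all balls of some fixed radius contain a cycle. No expansion, symmetry or amenability is assumed. The theorem gives a limit law for percolation on lattices and on finite quotients of any Cayley graph other than a tree. It also applies to an arbitrary locally convergent family of bounded degree, once an arbitrarily small proportion of its edges is deleted or doubled at random.

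The proof is a uniform bound on the number of small singular values of the Bethe-Hessian. We show that almost-null vectors vanish on certain rare subgraphs created by the percolation, spread this vanishing over most of the graph by random pinning, and conclude from the integrality of determinants.
\end{abstract}

\section{Introduction}
The eigenvalues of the non-backtracking matrix are the reciprocals of the poles of the Ihara zeta function \cite{bass,ST}, and they govern spectral methods for sparse networks \cite{BLM,SKZ}. Let $G=(V,E)$ be a graph on $N$ vertices. We allow parallel edges but no loops. The matrix $B_G$ is indexed by oriented edges, and $(B_G)_{ef}=1$ if $f$ starts where $e$ ends and is not the reversal of $e$. Its other entries are zero. We study the measure
\[
 \mu(G)=\frac1N\sum_{\lambda}\delta_\lambda ,
\]
where $\lambda$ runs over the $2|E|$ eigenvalues of $B_G$, with algebraic multiplicity. With $A_G$ the adjacency matrix and $D_G$ the degree matrix, the \emph{Bethe-Hessian} and the Ihara-Bass identity \cite{bass} read
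\begin{equation}\label{eq:ihara}
 H(z,G)=(z^2-1)I+D_G-zA_G,\qquad
 \det(zI-B_G)=(z^2-1)^{|E|-N}\det H(z,G).
\end{equation}

The eigenvalue distribution of $A_G$ is continuous under local weak convergence, and bounds of Alon-Boppana type are consequences of this fact. No such principle is available for $B_G$, which is not normal. McKenzie \cite{McK} recently obtained an Alon-Boppana bound for $B_G$ without it, proving a conjecture of Bordenave, Lelarge and Massouli\'e \cite{BLM}. His argument rests on one inequality: $N^{-1}\log|\det H(z,G)|$ is asymptotically \emph{at most} the log-determinant of the local limit. Equality throughout the complex plane would determine the whole limit of $\mu(G)$. This leads to the question of the present paper: when does the local limit determine the non-backtracking spectrum?

Little is known for irregular graphs of bounded degree. Normalized zeta functions converge near the origin \cite{CM,GIL,LPS}, but this is a region without poles. For Erd\H{o}s-R\'enyi graphs there is a limit law when the degree grows \cite{WW}, and a cavity prediction when it is fixed \cite{SKZ}. The obstacle is the usual one for non-Hermitian matrices, namely small singular values \cite{BC}. It can be removed by adding a dense Gaussian matrix \cite{Sn,GWZ}. In bounded degree it was overcome for matrices with i.i.d.\ Bernoulli entries by Sah, Sahasrabudhe and Sawhney \cite{SSS}, and for random regular digraphs by He and Huang \cite{HH}. Both are mean-field models, invariant under all permutations of the vertices. One-dimensional models can be treated with transfer matrices \cite{GK}.

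We give two answers. First, the spectrum is not local in general. For a certain planar lattice with degrees $3$ and $6$, tori and cylinders have macroscopically different spectra (Theorem~\ref{thm:example}). Second, and this is our main result, any amount of percolation restores locality (Theorem~\ref{thm:main}). The underlying graph may be any graph of bounded degree with a short cycle near each vertex. The only randomness is one bit per edge, and the estimates are uniform over all such graphs. Some hypothesis on cycles is essential to our method. In particular, we do not settle percolation on graphs of large girth, and our theorem does not contain that of \cite{McK}; see Remark~\ref{rmk:trees}.

The proof counts the singular values of $H(z,G)$ below $e^{-t}$. If $z$ is a Gaussian rational, then $\det H$ is a rational number with controlled denominator, and the count is $O(N/t)$. This is the integrality argument of L\"uck \cite{Luck}; arithmetic of determinants also plays a role in \cite{HH}. The bound just fails to be integrable in $t$, and we improve it to $Nt^{-1-c}$. Integrality applies equally to principal submatrices, so it is enough to show that almost-null vectors live on a small set of vertices.

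Percolation occasionally leaves a small subgraph attached to the rest by a single edge. Such a subgraph acts as a potential at the point of attachment, and the potential has many possible values. An argument in the spirit of Wegner's estimate \cite{Weg} shows that almost-null vectors usually vanish there. We then pass from these rare locations to typical ones, using the principle that vectors which vanish on a random sample of coordinates vanish on most coordinates. Our form of this principle is a log-determinant version of Montanari's pinning lemma \cite{Mon}, which was applied to kernels of sparse matrices in \cite{ACGM}.

\section{Statement of the result}

We regard two parallel edges as a cycle, and write $\Ball(v,r)$ for the set of vertices within distance $r$ of $v$.

\begin{dfn}[Hosts and percolation]
Let $\cG(\Delta,L)$ be the class of finite graphs of maximum degree at most $\Delta$ in which the subgraph induced on $\Ball(v,L)$ contains a cycle for every vertex $v$. For $0<\varepsilon\le1/2$, an \emph{$\varepsilon$-percolation} of a graph, called the host, is obtained by keeping all vertices and keeping each edge $e$ independently with some probability $p_e\in[\varepsilon,1-\varepsilon]$.
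\end{dfn}

\begin{dfn}[Local convergence]
Random $N$-vertex graphs $G_N$ of bounded degree \emph{converge locally in probability} to a random rooted graph $(X,o)$ if
\begin{equation}\label{eq:local}
 \frac1N\sum_{v}f(G_N,v)\xrightarrow{\ \bP\ }\bE f(X,o)
\end{equation}
for every function $f$ of a neighborhood of the root of fixed radius. The index $N$ may run through any infinite set of integers.
\end{dfn}

For $\eta\ge0$, put
\[
 u_\eta(z,G)=\frac1{2N}\log\det\bigl(H(z,G)^*H(z,G)+\eta^2I\bigr),
\]
so that $u_0=N^{-1}\log|\det H|$. By \eqref{eq:ihara}, in the sense of distributions,
\begin{equation}\label{eq:mu}
 \mu(G)=\frac1{2\pi}\nabla^2u_0(\cdot,G)+\Bigl(\frac{|E|}N-1\Bigr)(\delta_1+\delta_{-1}).
\end{equation}
On the limit, $H(z,X)$ is a bounded operator on $\ell^2(X)$. We define
\[
 U_\eta(z)=\frac12\,\bE\bigl\langle\delta_o,\log\bigl(H(z,X)^*H(z,X)+\eta^2I\bigr)\delta_o\bigr\rangle\quad(\eta>0),
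 \qquad U_0=\lim_{\eta\downarrow0}U_\eta ,
\]
and
\begin{equation}\label{eq:muX}
 \mu_X=\frac1{2\pi}\nabla^2U_0+\Bigl(\frac{\bE\deg(o)}2-1\Bigr)(\delta_1+\delta_{-1}).
\end{equation}
Thus $U_0$ is the logarithm of the Fuglede-Kadison determinant of the Bethe-Hessian of $X$, and \eqref{eq:muX} is Brown's construction \cite{Brown} applied through the Ihara-Bass identity.

\begin{thm}\label{thm:main}
Fix $\Delta$, $L$ and $\varepsilon$. Let $G_N$ be $\varepsilon$-percolations of $N$-vertex hosts in $\cG(\Delta,L)$, and suppose that $G_N$ converges locally in probability to $(X,o)$. Then $U_0$ is locally integrable, and for every $M$,
\begin{equation}\label{eq:L1}
 \bE\int_{|z|\le M}\Bigl|\frac1N\log|\det H(z,G_N)|-U_0(z)\Bigr|\,d^2z\longrightarrow0 .
\end{equation}
Moreover, $\mu(G_N)\to\mu_X$ weakly in probability.
\end{thm}

In particular, every neighborhood of a point in the support of $\mu_X$ contains a number of eigenvalues of order $N$, with high probability. The theorem follows from an estimate for a single finite graph.

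\begin{thm}\label{thm:quant}
Given $\Delta,L,\varepsilon$ and $M\ge1$, there are $C,c,\eta_0>0$ such that every $\varepsilon$-percolation $G$ of a host in $\cG(\Delta,L)$ satisfies
\[
 \bE\int_{|z|\le M}\bigl(u_\eta(z,G)-u_0(z,G)\bigr)\,d^2z\le\frac{C}{(\log(1/\eta))^{c}},\qquad 0<\eta\le\eta_0 .
\]
\end{thm}

We record two cases of Theorem~\ref{thm:main}. The second makes no assumption on cycles.

\begin{cor}\label{cor:cases}
Consider a deterministic, locally convergent family of graphs of bounded degree without isolated vertices. In each of the following cases, $\mu(G_N)$ converges in probability to a measure depending only on the local limit of the family and on the parameter $p$.
\begin{enumerate}
\item[(i)] The family lies in some $\cG(\Delta,L)$, and $G_N$ is Bernoulli bond percolation with parameter $p\in(0,1)$.
\item[(ii)] The family is arbitrary. To form $G_N$, each edge is deleted with probability $p\in(0,1)$, and a parallel copy of it is added with probability $p$, all independently.
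\end{enumerate}
\end{cor}

\begin{proof}
In (ii), take as host the graph with every edge doubled. Every ball of radius $1$ in it contains a cycle. In both cases the left side of \eqref{eq:local} has a convergent mean, whose limit is determined by the local limit of the family and by $p$. Its variance is $O(1/N)$, because terms at distant vertices are independent. So Theorem~\ref{thm:main} applies.
\end{proof}

Case (i) includes boxes and tori in $\bZ^d$ for $d\ge2$, and quotients with growing injectivity radius of any locally finite Cayley graph that is not a tree. It covers the subcritical, critical and supercritical regimes. It is false at $p=1$.

\begin{thm}\label{thm:example}
There are connected simple graphs $T_n,C_n\in\cG(6,1)$, with all degrees in $\{3,6\}$ and with the same local limit, such that $\mu(T_n)$ converges but no subsequence of $\mu(C_n)$ converges to the same measure. One can arrange either that the local limit is a planar $\bZ^2$-periodic graph, or that $C_n$ is obtained from $T_n$ by deleting a bounded number of vertices and edges.
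\end{thm}

If leaves are allowed, paths and cycles give a trivial example, because the non-backtracking matrix of a path is nilpotent. Theorem~\ref{thm:example} is proved in Appendix~\ref{sec:example}.

\begin{rmk}\label{rmk:trees}
Attaching a finite tree to a graph adds only zero eigenvalues to $B_G$. The attached subgraphs in our proof must therefore contain cycles, and this is the only use of the parameter $L$. We do not know whether Corollary~\ref{cor:cases}(i) holds for all families of large girth, nor whether an example as in Theorem~\ref{thm:example} can have a supercritical Galton-Watson limit.
\end{rmk}

\section{Consequences of a bound on small singular values}

From now on $\Delta\ge2$, $L$, $\varepsilon$ and $M$ are fixed. Constants $C,c>0$ depend only on them, and $t$ is a real number that is sufficiently large in terms of them. We write $H_S$ for the principal submatrix of $H$ on a vertex set $S$.

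\subsection{Arithmetic evaluation points}

For $|z|\le M+1$, the Bethe-Hessian of a graph of maximum degree at most $\Delta$ has norm at most $\Lambda=(M+1)^2+1+\Delta(M+2)$. Set
\[
 q=\lceil t\rceil,\qquad h=\log(q^2\Lambda)=O(\log t),\qquad
 \cZ_t=\bigl\{z\in q^{-1}\bZ[\ii]\setminus\bZ[\ii]:\ |z|\le M+1\bigr\}.
\]

\begin{lemma}\label{lem:arith}
Let $z\in\cZ_t$, let $H=H(z,G)$ for a graph $G$ of maximum degree at most $\Delta$, and let $S$ be a set of vertices. Then $|\det H_S|\ge q^{-2|S|}$ and $\|H_S^{-1}\|\le e^{h|S|}$. For $s>0$, at most $h|S|/s$ singular values of $H_S$ are at most $e^{-s}$.
\end{lemma}

\begin{proof}
As a function of $z$, $\det H_S$ is a monic integer polynomial of degree $2|S|$. Points of $\cZ_t$ are not algebraic integers, so $q^{2|S|}\det H_S$ is a nonzero Gaussian integer. This is the first claim. Each singular value $\sigma$ is at most $\Lambda$, and hence $\sum_{\sigma<1}\log(1/\sigma)\le h|S|$. This gives the other two.
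\end{proof}

Let $n_t(z)$ be the number of singular values of $H(z,G)$ that are at most $e^{-t}$. Lemma~\ref{lem:arith} gives $n_t(z)\le hN/t$. The heart of the paper is that percolation gains a power of $t$.

\begin{prop}\label{prop:small}
For every $\varepsilon$-percolation of an $N$-vertex host in $\cG(\Delta,L)$ and all large $t$,
\[
 \frac1{q^2}\sum_{z\in\cZ_t}\bE\,n_t(z)\le Nt^{-1-c}.
\]
\end{prop}

We first deduce the two theorems from this proposition, which is proved in Section~\ref{sec:small}.

\subsection{From the grid to the plane}

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
Fix a realization of $G$. For $\eta>0$, the Cauchy-Binet formula writes $\det(H^*H+\eta^2I)$ as a sum of squared moduli of polynomials in $z$. Hence $u_\eta$ is smooth and subharmonic. Since $u_\eta(z)=2\log|z|+o(1)$ at infinity, the measure $(2\pi)^{-1}\nabla^2u_\eta$ has total mass $2$.

Put $f=u_{e^{-2t}}$ and $g=u_{e^{-4t}}$, so that $f\ge g$, and let $\tau=(2\pi)^{-1}\nabla^2f$. A singular value $\sigma$ contributes $\frac12\log\frac{\sigma^2+e^{-4t}}{\sigma^2+e^{-8t}}$ to $N(f-g)$. This is always at most $2t$, and it is at most $e^{-2t}$ if $\sigma>e^{-t}$. Therefore
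\begin{equation}\label{eq:pointwise}
 f(z)-g(z)\le e^{-2t}+2t\,n_t(z)/N .
\end{equation}

For $z\in\cZ_t$, let $\mathbb D_z$ be the disc with center $z$ and radius $2/q$. The mean of $g$ over $\mathbb D_z$ is at least $g(z)$. Singular values are Lipschitz functions of the matrix, so $f$ is $Ce^{2t}$-Lipschitz on $\{|z|\le M+2\}$. Its mean over the circle of radius $e^{-3t}$ about $z$ is thus at most $f(z)+Ce^{-t}$. By Jensen's formula, the circular mean increases with the radius, and it increases by at most $3t\,\tau(\mathbb D_z)$ between the radii $e^{-3t}$ and $2/q$. Together with \eqref{eq:pointwise}, this gives
\[
 \int_{\mathbb D_z}(f-g)\le\frac{4\pi}{q^2}\Bigl(Ce^{-t}+\frac{2t\,n_t(z)}N+3t\,\tau(\mathbb D_z)\Bigr).
\]
The discs $\mathbb D_z$ cover $\{|z|\le M\}$, they have bounded overlap, and there are $O(q^2)$ of them. Summing over $z$ and applying Proposition~\ref{prop:small},
\[
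 \bE\int_{|z|\le M}\bigl(u_{e^{-2t}}-u_{e^{-4t}}\bigr)\le C\bigl(e^{-t}+t^{-c}+tq^{-2}\bigr)\le Ct^{-c}.
\]
Apply this with $t,2t,4t,\dots$, where $\eta=e^{-2t}$, and add. Monotone convergence completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\eta>0$ and $|z|\le M$. Diagonal entries of a polynomial in $H^*H$ are local functions. Approximating $\log(x+\eta^2)$ uniformly by polynomials on $[0,\Lambda^2]$ and using \eqref{eq:local}, we get $u_\eta(z,G_N)\to U_\eta(z)$ in probability. These functions are uniformly bounded, so
\begin{equation}\label{eq:eta}
 \bE\int_{|z|\le M}|u_\eta(z,G_N)-U_\eta(z)|\,d^2z\longrightarrow0 .
\end{equation}
For $0<\eta'<\eta\le\eta_0$, Theorem~\ref{thm:quant} and \eqref{eq:eta} give $\int_{|z|\le M}(U_\eta-U_{\eta'})\le C(\log(1/\eta))^{-c}$. By monotone convergence the same holds for $\eta'=0$, and $U_0$ is locally integrable. The triangle inequality now bounds the limit superior of the left side of \eqref{eq:L1} by $2C(\log(1/\eta))^{-c}$. Let $\eta\downarrow0$.

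By \eqref{eq:local}, $|E(G_N)|/N\to\bE\deg(o)/2$ in probability. Hence \eqref{eq:mu} and \eqref{eq:L1} imply $\int\varphi\,d\mu(G_N)\to\int\varphi\,d\mu_X$ in probability for every smooth compactly supported $\varphi$. The measures $\mu(G_N)$ are positive, have mass at most $\Delta$, and are supported in $\{|z|\le\Delta\}$. So $\mu_X$ is a positive measure, and the convergence extends to all continuous $\varphi$.
\end{proof}

\section{The small singular values}\label{sec:small}

In this section $(V,E)$ is the host, and balls are taken in the host. A \emph{configuration} is a set $\omega\subset E$, and $H^\omega$ is the Bethe-Hessian of $(V,\omega)$.

The count $n_t$ is additive over components of the host. By Lemma~\ref{lem:arith}, components with fewer than $t/h$ vertices contribute nothing. We may therefore assume that the host is connected and that $N\ge t/h$. Define
\[
 k=\lfloor c_0\log t\rfloor,\quad K=2^k,\quad R=(8L+8)k,\quad R_*=2(R+L+1),\quad
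 b=(R+1)\Delta^{L+2},\quad \alpha=\varepsilon^{\Delta b}.
\]
Then $b=O(\log t)$. We choose the constant $c_0>0$ so small that, for large $t$,
\begin{equation}\label{eq:params}
 \max\{K,\ \alpha^{-1},\ \Delta^{R_*+1}\}\le t^{1/10}.
\end{equation}

\subsection{Pendant subgraphs with distinct responses}

A ball of radius $r$ has at most $\Delta^{r+1}$ vertices, so no ball of radius $R_*$ is all of $V$. For each vertex $y$, we may thus fix a geodesic $y=y_0,y_1,\dots,y_R$. Set
\[
 W_y=\bigcup_{i=0}^R\Ball(y_i,L),\qquad
 \overline W_y=\bigcup_{i=0}^R\Ball(y_i,L+1),\qquad
 \partial W_y=\overline W_y\setminus W_y,
\]
and let $E_y$ be the set of edges with an endpoint in $W_y$. Then $|\overline W_y|\le b$, $|E_y|\le\Delta b$, and $\partial W_y\neq\emptyset$. Both endpoints of an edge of $E_y$ lie in $\overline W_y$. If $y$ and $y'$ are at distance greater than $R_*$, then $\overline W_y$ and $\overline W_{y'}$ are disjoint.

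Write $W=W_y$. For $x\in\partial W_y$, fix an edge $e$ from $x$ to a vertex $w\in W$. A \emph{pendant at $x$} is a set $F\subset E_y$ consisting of $e$ and some edges with both endpoints in $W$. If $\omega\cap E_y=F$, then $e$ is the only edge of $\omega$ leaving $W$, and $H^\omega_W=H^F_W$. Taking the Schur complement of this block replaces the pendant by a potential at $x$, equal to
\begin{equation}\label{eq:xi}
 \xi_F(z)=1-z^2\bigl((H^F_W)^{-1}\bigr)_{ww}.
\end{equation}
We call $\xi_F$ the \emph{response} of $F$. By Cramer's rule it is a ratio of integer polynomials of degree at most $2b$, with denominator $\det H^F_W$.

\begin{lemma}\label{lem:pendants}
For every $y$ and every $x\in\partial W_y$, there are pendants $F_{x,1},\dots,F_{x,K}$ at $x$ whose responses are distinct rational functions.
\end{lemma}

\begin{proof}
For any graph, let $A_j$ be the matrix counting non-backtracking walks of length $j$. One has $A_0=I$, $A_1=A$, $A_2=A^2-D$, and $A_j=A_{j-1}A-A_{j-2}(D-I)$ for $j\ge3$; see \cite{ST}. Equivalently, $\sum_jA_jz^{-j}=(z^2-1)H^{-1}$ for large $|z|$. Applying this to $F$ and using the Schur complement formula,
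\[
 \frac{z^2-1}{z^2-1+\xi_F(z)}=\sum_{j\ge0}\nu_j(F)z^{-j},
\]
where $\nu_j(F)$ counts the non-backtracking walks of length $j$ from $x$ to $x$ in $F$. It suffices to find $K$ pendants with distinct sequences $(\nu_j)$.

Consider the connected graph on $W\cup\{x\}$ formed by $e$ and all edges inside $W$. Let $d$ be the distance from $x$ in this graph, and let $\mathcal T$ be a breadth-first spanning tree rooted at $x$. Give an edge $f\notin\mathcal T$ with endpoints $v,v'$ the \emph{level} $\ell(f)=d(v)+d(v')+1$. Every closed walk from $x$ that uses $f$ has length at least $\ell(f)$. There is a non-backtracking one of exactly this length in $\mathcal T\cup\{f\}$.

Choose $i_0$ with $w\in\Ball(y_{i_0},L)$. Then $d(y_{i_0})\le L+1$. Since $y_0,\dots,y_R$ is a geodesic, every $v\in\Ball(y_i,L)$ has $d(v)$ within $2L+1$ of $|i-i_0|$. This ball contains a cycle, and hence an edge outside $\mathcal T$. The level of that edge is within $4L+3$ of $2|i-i_0|$. The quantity $|i-i_0|$ takes every integer value from $0$ to $R/2=(4L+4)k$. Letting it run through the multiples of $4L+4$, we obtain edges $f_1,\dots,f_k\notin\mathcal T$ with strictly increasing levels.

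For $J\subset\{1,\dots,k\}$, let $F_J=\mathcal T\cup\{f_j:j\in J\}$. Suppose that $j$ is the least element of the symmetric difference of $J$ and $J'$, and that $j\in J$. Closed walks from $x$ of length $\ell(f_j)$ use no $f_i$ with $i>j$. So the non-backtracking ones in $F_{J'}$ form a proper subset of those in $F_J$, and $\nu_{\ell(f_j)}(F_{J'})<\nu_{\ell(f_j)}(F_J)$.
\end{proof}

Fix these pendants for all $y$ and $x$. Call $z\in\cZ_t$ \emph{exceptional for $y$} if, for some $x\in\partial W_y$, two of the $K$ responses take the same value at $z$. The difference of two responses has a numerator of degree at most $4b$. Thus, if $N_{\rm exc}(z)$ is the number of vertices for which $z$ is exceptional,
\begin{equation}\label{eq:exc}
 \sum_{z\in\cZ_t}N_{\rm exc}(z)\le4b^2K^2N .
\end{equation}

The next lemma uses the symmetry $H^{\mathsf T}=H$.

\begin{lemma}\label{lem:wegner}
Suppose that $z\in\cZ_t$ is not exceptional for $y$. Fix $x\in\partial W_y$ and a configuration $\omega_0\subset E\setminus E_y$. For all but at most one $j\in\{1,\dots,K\}$, the configuration $\omega=\omega_0\cup F_{x,j}$ has the following property: every unit vector $v$ with $\|H^\omega v\|\le e^{-t}$ satisfies
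\begin{equation}\label{eq:quiet}
 |v(x')|\le e^{-t/4}\qquad\text{for all }x'\in W_y\cup\{x\}.
\end{equation}
\end{lemma}

\begin{proof}
Write $W=W_y$ and $O=V\setminus W$, and let $\xi_j$ be the response of $F_{x,j}$ at $z$. Let $v$ be as in the statement and put $r=H^\omega v$. The rows of this equation indexed by $W$ give
\begin{equation}\label{eq:inside}
 v_W=(H^\omega_W)^{-1}\bigl(r_W+z\,v(x)\delta_w\bigr).
\end{equation}
By Lemma~\ref{lem:arith}, $\|(H^\omega_W)^{-1}\|\le e^{hb}$. Substituting \eqref{eq:inside} into the rows indexed by $O$ yields
\begin{equation}\label{eq:outside}
 \bigl\|H^{\omega_0}_Ov_O+\xi_j\,v(x)\delta_x\bigr\|\le Ce^{hb-t}.
\end{equation}

Suppose that $v$ and $v'$ are such vectors for two indices $j\ne j'$. Multiply the vector in \eqref{eq:outside} by $(v'_O)^{\mathsf T}$, multiply its analogue for $v'$ by $v_O^{\mathsf T}$, and subtract. The matrix $H^{\omega_0}_O$ is symmetric, so it cancels, and
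\[
 |\xi_j-\xi_{j'}|\,|v(x)v'(x)|\le Ce^{hb-t}.
\]
The numerator of $\xi_j-\xi_{j'}$ is a nonzero element of $q^{-4b}\bZ[\ii]$, and its denominator has modulus at most $\Lambda^{2b}$. Hence $|\xi_j-\xi_{j'}|\ge e^{-2hb}$. Since $hb=O(\log^2t)$, we conclude that $|v(x)v'(x)|\le e^{-2t/3}$.

It follows that, for all but at most one $j$, every such $v$ has $|v(x)|\le e^{-t/3}$. For these $j$, equation \eqref{eq:inside} gives \eqref{eq:quiet}.
\end{proof}

\subsection{Pinning}

Fix $z\in\cZ_t$. For a configuration $\omega$, let $\cV^\omega$ be the span of the right singular vectors of $H^\omega$ with singular value at most $e^{-t}$. Its dimension is $n_t(z)$. Write $\one_Q$ for the coordinate projection onto $Q\subset V$. We measure how far $\cV^\omega$ is from vanishing on $Q$ by
\[
 \rho^\omega_s(Q)=\min\bigl\{\dim\cV^\omega-\dim\cV':\ \cV'\subset\cV^\omega,\ \|\one_Qv\|\le e^{-s}\|v\|\text{ for all }v\in\cV'\bigr\},
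\]
where $\cV'$ ranges over subspaces. Imposing one linear condition for each vertex of $Q\setminus Q'$ shows that
\begin{equation}\label{eq:add}
 \rho^\omega_s(Q)\le\rho^\omega_s(Q')+|Q\setminus Q'| .
\end{equation}
Next, suppose that a subspace $\cV'\subset\cV^\omega$ of codimension $r$ satisfies $|v(x)|\le e^{-2s}\|v\|$ for all $v\in\cV'$ and $x\in Q$. Then the restriction of $\one_Q$ to $\cV'$ has squared Hilbert-Schmidt norm at most $Ne^{-4s}$. At most $Ne^{-2s}$ of its singular values exceed $e^{-s}$, and so
\begin{equation}\label{eq:HS}
 \rho^\omega_s(Q)\le r+Ne^{-2s}.
\end{equation}

The following lemma passes from a random sample of vertices to most of the set from which the sample was drawn.

\begin{lemma}\label{lem:pin}
Let $t/128\le s\le t$. Fix a configuration $\omega'$ and disjoint sets $S_1,\dots,S_m\subset V$ of size at most $b$, with union $S$. Let $Q_i\subset S_i$ be independent random sets such that $\bP(x\in Q_i)\ge\theta$ for all $x\in S_i$, and let $Q$ be their union. There is a set $Z\subset S$, determined by $\omega'$, $S$ and $Q$, such that
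\begin{equation}\label{eq:Z}
 \bE|Z|\le\frac{6bhN}{\theta s},
\end{equation}
and such that every configuration $\omega$ differing from $\omega'$ only in edges with both endpoints in $Q$ satisfies
\begin{equation}\label{eq:transfer}
 \rho^\omega_{s/4}(S\setminus Z)\le\rho^\omega_s(Q)+Ne^{-s/2}.
\end{equation}
\end{lemma}

\begin{proof}
Write $H'=H^{\omega'}$, which is invertible by Lemma~\ref{lem:arith}. Define
\[
 \Gamma_i=\bigl(H'^*H'+\one_{Q_1\cup\dots\cup Q_i}\bigr)^{-1},\qquad \Gamma=\Gamma_m,\qquad
 Z=\{x\in S:\Gamma_{xx}>e^{s/2}\}.
\]
The determinant of a matrix that dominates the identity is at least each of its diagonal entries. Also $\Gamma_{i-1}\succeq\Gamma$. Thus
\[
 \log\frac{\det\Gamma_{i-1}}{\det\Gamma_i}
 =\log\det\bigl(I+(\Gamma_{i-1})_{Q_i}\bigr)
 \ge\frac1b\sum_{x\in Q_i}\log\bigl(1+(\Gamma_{i-1})_{xx}\bigr),
\]
and, since $Q_i$ is independent of $\Gamma_{i-1}$, the right side has expectation at least
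\[
 \frac\theta b\sum_{x\in S_i}\bE\log(1+\Gamma_{xx})\ge\frac{\theta s}{2b}\,\bE|Z\cap S_i| .
\]
The left sides telescope. By Lemma~\ref{lem:arith}, their sum is at most $N\log(\Lambda^2+1)+4N\log q\le3hN$. This proves \eqref{eq:Z}.

Let $\cV'$ attain the minimum in the definition of $\rho^\omega_s(Q)$, and let $v\in\cV'$ be a unit vector. The columns of $H'-H^\omega$ outside $Q$ vanish, so $\|H'v\|\le e^{-t}+2\Lambda e^{-s}$. For $x\in S\setminus Z$, the Cauchy-Schwarz inequality gives
\[
 |v(x)|^2\le\Gamma_{xx}\langle v,\Gamma^{-1}v\rangle
 =\Gamma_{xx}\bigl(\|H'v\|^2+\|\one_Qv\|^2\bigr)\le Ce^{-3s/2}\le e^{-s}.
\]
Now apply \eqref{eq:HS} with $s/4$ in place of $s$.
\end{proof}

\subsection{From pendants to typical vertices}

We apply Lemma~\ref{lem:pin} three times, to successively sparser samples.

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Fix $z\in\cZ_t$. Set
\[
 \lambda=K^{1/4},\qquad \gamma=t^{-1/2},\qquad
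 \theta_1=\frac{\lambda^3\gamma}\alpha,\qquad \theta_2=\frac{\lambda^2\gamma}\alpha,\qquad \theta_3=\lambda\gamma .
\]
By \eqref{eq:params}, each $\theta_i$ is less than $1$.

\medskip\noindent\emph{Sampling the percolation.}
Let $\widetilde Y$ contain each vertex independently with probability $\gamma$. Let $Y$ consist of the points of $\widetilde Y$ that have no other point of $\widetilde Y$ within distance $R_*$. The sets $\overline W_y$ with $y\in Y$ are disjoint, and so are the sets $E_y$.

Given $\widetilde Y$, we generate a configuration $\omega$ as follows. Edges outside $\bigcup_{y\in Y}E_y$ are sampled according to the percolation. Independently, each $y\in Y$ is declared \emph{special} with probability $\alpha$. If $y$ is special, then with probability $1-\theta_1$ we set $\omega\cap E_y=\emptyset$. With probability $\theta_1$ we instead give $y$ a pendant: we choose $x_y\in\partial W_y$ and $j_y\in\{1,\dots,K\}$ uniformly and set $\omega\cap E_y=F_{x_y,j_y}$. Call the resulting law on subsets of $E_y$ $\sigma_y$.

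The percolation law $\pi_y$ on $E_y$ gives mass at least $\alpha$ to every subset. Hence $(\pi_y-\alpha\sigma_y)/(1-\alpha)$ is a probability measure, and we sample $\omega\cap E_y$ from it when $y$ is not special. With this construction, $\omega$ has the law of the percolation and is independent of $\widetilde Y$.

Finally, let $\mathcal M_2$ and $\mathcal M_3$ contain each vertex independently with probabilities $\theta_2$ and $\theta_3$, independently of each other and of everything else. We abbreviate $\rho_s=\rho^\omega_s$.

\medskip\noindent\emph{Step 1: the pendants.}
Let $Q^{(1)}$ be the union of the sets $W_y\cup\{x_y\}$ over all $y$ that were given a pendant. A vertex is given a pendant with probability at most $\gamma\alpha\theta_1=\lambda^3/t$. Conditionally on this event, on $x_y$ and on $\omega\setminus E_y$, the index $j_y$ is uniform. By Lemma~\ref{lem:wegner}, the property in \eqref{eq:quiet} then fails with probability at most $1/K=\lambda^{-4}$, unless $z$ is exceptional for $y$. Apply \eqref{eq:HS} to the pendants for which it holds, and \eqref{eq:add} to the others. This gives
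\begin{equation}\label{eq:step1}
 \bE\rho_{t/8}(Q^{(1)})\le\frac{bN}{\lambda t}+\frac{b\lambda^3}tN_{\rm exc}(z)+Ne^{-t/4}.
\end{equation}

\medskip\noindent\emph{Step 2: neighborhoods of special vertices.}
Let $\omega'$ be $\omega$ with the edges of $E_y$ removed for every special $y$. Condition on $\widetilde Y$, on the set of special vertices, and on $\omega'$. For special $y$, take $S_y=\overline W_y$, and take $Q_y=W_y\cup\{x_y\}$ or $Q_y=\emptyset$ according to whether $y$ has a pendant. The sets $Q_y$ are conditionally independent, and each vertex of $S_y$ belongs to $Q_y$ with probability at least $\theta_1/b$. Moreover, $\omega$ and $\omega'$ differ only in edges inside $Q^{(1)}$. Lemma~\ref{lem:pin} with $s=t/8$ provides a set $Z_1$ with $\bE|Z_1|\le Cb^2hN/(\theta_1t)$.

Let $Y_2$ be the set of special vertices in $\mathcal M_2$, and put $Q^{(2)}=\bigcup_{y\in Y_2}\overline W_y$. Since $\mathcal M_2$ was not used in defining $Z_1$, we have $\bE|Q^{(2)}\cap Z_1|=\theta_2\bE|Z_1|$. By \eqref{eq:transfer}, \eqref{eq:add} and $\theta_2/\theta_1=1/\lambda$,
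\begin{equation}\label{eq:step2}
 \bE\rho_{t/32}(Q^{(2)})\le\bE\rho_{t/8}(Q^{(1)})+\frac{Cb^2hN}{\lambda t}+Ne^{-t/16}.
\end{equation}

\medskip\noindent\emph{Step 3: an independent sample of vertices.}
Given $\widetilde Y$, the events $\{y\in Y_2\}$ for $y\in Y$ are independent and have probability $\alpha\theta_2$. Define $\omega''$ from $\omega$ by replacing $\omega\cap E_y$, for each $y\in Y_2$, with a fresh sample from the conditional law of $\omega\cap E_y$ given $\widetilde Y$ and $y\notin Y_2$. Then $\omega''$ and $Y_2$ are independent given $\widetilde Y$. Also, $\omega$ and $\omega''$ differ only in edges inside $Q^{(2)}$.

Condition on $\widetilde Y$ and $\omega''$. For $y\in Y$, take $S_y=\overline W_y$, and take $Q_y=S_y$ if $y\in Y_2$ and $Q_y=\emptyset$ otherwise. Lemma~\ref{lem:pin} with $s=t/32$ provides a set $Z_2$ with $\bE|Z_2|\le CbhN/(\alpha\theta_2t)$.

Put $Q^{(3)}=\widetilde Y\cap\mathcal M_3$. A point of $Q^{(3)}$ lies in $(\bigcup_{y\in Y}S_y)\setminus Z_2$ unless it lies in $Z_2$ or outside $Y$. Using the independence of $\mathcal M_3$, and then \eqref{eq:params},
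\[
 \bE|Q^{(3)}\cap Z_2|\le\theta_3\bE|Z_2|\le\frac{CbhN}{\lambda t},\qquad
 \bE|Q^{(3)}\setminus Y|\le N\gamma\theta_3\cdot\gamma\Delta^{R_*+1}\le\frac N{\lambda t}.
\]
Therefore, by \eqref{eq:transfer} and \eqref{eq:add},
\begin{equation}\label{eq:step3}
 \bE\rho_{t/128}(Q^{(3)})\le\bE\rho_{t/32}(Q^{(2)})+\frac{CbhN}{\lambda t}+Ne^{-t/64}.
\end{equation}

\medskip\noindent\emph{Step 4: most vertices.}
The set $Q^{(3)}$ is independent of $\omega$, and it contains each vertex independently with probability $\gamma\theta_3=\lambda/t$. Condition on $\omega$, and apply Lemma~\ref{lem:pin} with $\omega$ itself as the fixed configuration, with the partition of $V$ into singletons, and with $s=t/128$. We obtain a set $Z_3$ with
\begin{equation}\label{eq:step4}
 \bE|Z_3|\le\frac{CbhN}\lambda,\qquad
 \rho_{t/512}(V\setminus Z_3)\le\rho_{t/128}(Q^{(3)})+Ne^{-t/256}.
\end{equation}

\medskip\noindent\emph{Step 5: integrality on the remaining set.}
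Let $\cV'$ attain the minimum in the definition of $\rho_{t/512}(V\setminus Z_3)$. For a unit vector $v\in\cV'$, the restriction $v_{Z_3}$ has norm at least $1/2$, and
\[
 \|H^\omega_{Z_3}v_{Z_3}\|\le e^{-t}+\Lambda e^{-t/512}\le e^{-t/1000}\|v_{Z_3}\| .
\]
So $H^\omega_{Z_3}$ has at least $\dim\cV'$ singular values that are at most $e^{-t/1000}$. Lemma~\ref{lem:arith} gives
\[
 n_t(z)\le\rho_{t/512}(V\setminus Z_3)+\frac{1000\,h|Z_3|}t .
\]
Take expectations and insert \eqref{eq:step1}--\eqref{eq:step4}:
\[
 \bE\,n_t(z)\le\frac{Cb^2h^2N}{\lambda t}+\frac{b\lambda^3}tN_{\rm exc}(z)+4Ne^{-t/256}.
\]
Finally, sum over the $O(q^2)$ points of $\cZ_t$ and use \eqref{eq:exc}:
\[
 \frac1{q^2}\sum_{z\in\cZ_t}\bE\,n_t(z)\le CN\Bigl(\frac{b^2h^2}{\lambda t}+\frac{b^3K^3}{t^3}+e^{-t/256}\Bigr).
\]
Here $b$ and $h$ are $O(\log t)$, $K\le t^{1/10}$, and $\lambda\ge\frac12t^{(c_0\log2)/4}$. The right side is thus at most $Nt^{-1-c}$ for large $t$.
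\end{proof}

\appendix
\section{Deferred proof}\label{sec:example}

The example uses the classical difference between the spectra of Toeplitz and circulant matrices \cite{SS}. A symmetric matrix can exhibit this difference in its individual Fourier modes, a phenomenon known in physics as the reciprocal skin effect \cite{Hof,ZYF}. We realize it with the Bethe-Hessian of an unweighted graph. The notation below is independent of Section~\ref{sec:small}.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $m=3$ or $m=n$, where $n\ge3$. Start with the vertices $(i,j)\in\bZ_m\times\bZ_n$. For each $(i,j)$, add an edge from $(i,j)$ to $(i,j+1)$. Also add a \emph{diamond}: two new adjacent vertices, each joined to both $(i,j)$ and $(i+1,j+1)$. This is $T_n$. The graph $C_n$ is built in the same way, omitting the edges and diamonds with $j=n-1$.

All degrees are $3$ or $6$, every vertex lies in a triangle, and the two families have the same local limit. For $m=n$ the limit is the square lattice with the edges in one direction replaced by diamonds. For $m=3$ the graphs differ by $6$ vertices and $18$ edges.

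The block of $H$ on the two new vertices of a diamond has determinant
\[
 \chi=(z^2-z+2)(z^2+z+2),
\]
whose zeros have modulus $\sqrt2$. Eliminating this block subtracts $\beta=2z^2/(z^2-z+2)$ from the four entries indexed by the two ends of the diamond. Eliminate all diamonds and take the Fourier transform in $i$. At frequency $\kappa\in\frac{2\pi}m\bZ_m$, we obtain the operator
\[
 g(j)\mapsto a\,g(j)-b_+\,g(j+1)-b_-\,g(j-1),\qquad
 a=z^2+5-2\beta,\quad b_\pm=z+\beta e^{\pm\ii\kappa}.
\]
For $T_n$ it acts on the cycle $\bZ_n$. For $C_n$ it acts on a path, with $a$ replaced by $z^2+2-\beta$ at the two ends. Let $\varpi$ be the limiting law of $\kappa$, which is uniform on $\{0,\pm2\pi/3\}$ or on the circle.

The determinant for $T_n$ is the product of $\chi\cdot(a-b_+e^{\ii\phi}-b_-e^{-\ii\phi})$ over $\kappa$ and $\phi\in\frac{2\pi}n\bZ_n$. Each factor is a monic polynomial of degree $6$ in $z$, whose roots depend continuously on $(\kappa,\phi)$. Hence the normalized counting measures of the roots converge, and so does $\mu(T_n)$. The logarithmic potential of the limiting root measure is
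\begin{align}
 U(z)&=\frac13\log|\chi|+\frac13\iint\log|a-b_+e^{\ii\phi}-b_-e^{-\ii\phi}|\,\frac{d\phi}{2\pi}\,\varpi(d\kappa)\notag\\
 &\ge\frac13\log|\chi|+\frac13\int\log\max\{|b_+|,|b_-|\}\,\varpi(d\kappa),\label{eq:torus}
\end{align}
where the inequality follows from Jensen's formula.

For $C_n$, the leading principal minors of the tridiagonal matrix satisfy $P_j=aP_{j-1}-b_+b_-P_{j-2}$, apart from the modification at the ends. For $\epsilon>0$, put $\varrho_\epsilon=|a|+|b_+b_-|^{1/2}+\epsilon$. Then $\varrho_\epsilon^2\ge|a|\varrho_\epsilon+|b_+b_-|$, so induction gives $|P_n|\le C_\epsilon\varrho_\epsilon^n$. Uniformly on compact sets where $\chi\ne0$, it follows that
\begin{equation}\label{eq:cyl}
 u_0(z,C_n)\le\frac13\log|\chi|+\frac13\int\log\varrho_\epsilon\,\varpi(d\kappa)+o(1).
\end{equation}

We compare these bounds near a zero of $a$. The numerator of $a$ is
\[
 z^4-z^3+3z^2-5z+10=z^2(z^2-z+1)+(2z^2-5z+10).
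\]
It is positive on the real line, and the product of its roots is $10$. So it has a nonreal root $z_0$ with $|z_0|\ge10^{1/4}>\sqrt2$. At $z_0$ we have $\chi\neq0$, and the number $z/\beta=(z-1+2/z)/2$ is not real. In particular, $b_+$ and $b_-$ never vanish together there. Moreover,
\[
 |b_+|^2-|b_-|^2=4|\beta|^2\operatorname{Im}(z/\beta)\sin\kappa ,
\]
so $|b_+b_-|^{1/2}<\max\{|b_+|,|b_-|\}$ whenever $\sin\kappa\ne0$. For small $\epsilon$, the integral in \eqref{eq:cyl} is therefore strictly smaller at $z_0$ than the integral in \eqref{eq:torus}. By continuity, there are a disc $\mathbb D$ about $z_0$ and $c>0$ such that $u_0(\cdot,C_n)\le U-c$ on $\mathbb D$ for all large $n$.

Suppose that a subsequence of $\mu(C_n)$ converged to the limit of $\mu(T_n)$. The two families have the same limiting average degree, so by \eqref{eq:mu} their root measures would have the same limit. The function $w\mapsto\int_{\mathbb D}\log|z-w|\,d^2z$ is continuous. Hence $\int_{\mathbb D}u_0(\cdot,C_n)\to\int_{\mathbb D}U$ along the subsequence, which is a contradiction.
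\end{proof}

\end{document}
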